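\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title[The real Lagrangian in the mirror quintic]{On the cohomology of the
real Lagrangian in the mirror quintic: a calculation by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real Lagrangian in the mirror quintic consists of a $3$-sphere and a
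seven-sheeted branched cover $L$ of the $3$-sphere. Arg\"uz and Prince studied
$L$ through two \v{C}ech-to-derived spectral sequences, with the help of a
computer. We calculate both by hand, starting from one gluing rule. Modulo $2$
this gives a short proof of their theorem. Over the integers it corrects two
entries of their $E_2$ page and determines the cohomology completely:
$H^1(L,\ZZ)\cong\ZZ^{28}$ and $H^2(L,\ZZ)\cong\ZZ^{28}\oplus\ZZ_2^{73}$. Thus
$L$ has no odd torsion, as they assert, but it is not a rational homology
sphere.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In topological mirror symmetry, the quintic threefold $X$ and its mirror
$\breve X$ are total spaces of dual singular torus fibrations over the boundary
$B$ of a $4$-simplex \cite{Gross,CBM3}. Negation in the fibres extends to an
anti-symplectic involution of $\breve X$ \cite{CBMS}. Its fixed locus consists
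of the zero section and a branched cover $\pi\colon L\to B$ of degree seven.
Arg\"uz and Prince \cite{AP}, who denote it by
$\breve\pi\colon\breve{\mathcal L}_\RR\to B$, study $L$ by means of an open cover
$\U$ of $B$ indexed by the faces of positive dimension. Their first main result,
\cite[Theorem~1.1]{AP}, is the following. We write $\ZZ_d=\ZZ/d\ZZ$.

\begin{theorem}[Proved in \S\ref{sec:mod2}]\label{thm:mod2}
For the cover $\U$ and the sheaf $\pi_\star\ZZ_2$, the \v{C}ech-to-derived
spectral sequence satisfies $E_2=E_\infty$, and this page is
\[
\begin{array}{cccc}
\ZZ_2^{60}&&&\\
\ZZ_2^{100}&\ZZ_2^{40}&&\\
\ZZ_2&\ZZ_2&\ZZ_2&\ZZ_2 .
\end{array}
\]
\end{theorem}

The proof in \cite{AP} obtains the bottom row by computer, from a complex with
terms of ranks $115$, $710$, $1190$ and $595$. For the middle row and the
degeneration it imports the equality $h^1(L,\ZZ_2)=101$ from \cite{AP19}. We
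need neither input. Our proof also produces the bases indexed by lattice points
of \cite[Theorem~7.4]{AP}, and it works over the integers.

\begin{theorem}[Proved in \S\ref{sec:integral}]\label{thm:integral}
For the cover $\U$ and the sheaf $\pi_\star\ZZ$, the \v{C}ech-to-derived
spectral sequence satisfies $E_2=E_\infty$, and this page is
\[
\begin{array}{cccc}
\ZZ_2^{60}&&&\\
\ZZ^{28}&\ZZ^{28}\oplus\ZZ_2^{20}&&\\
\ZZ&0&\ZZ_2&\ZZ .
\end{array}
\]
\end{theorem}

Comparing the two pages solves the extension problem
(Corollary~\ref{cor:groups}):
\[
H^1(L,\ZZ)\cong\ZZ^{28},\qquad H^2(L,\ZZ)\cong\ZZ^{28}\oplus\ZZ_2^{73}.
\]

\emph{Theorem~\ref{thm:integral} differs from the second main result of
\cite{AP}, which is false as stated.} In \cite[Theorem~1.2]{AP} the two entries
of the middle row are $0$ and
$\ZZ_2^{36}\oplus\ZZ_4^6\oplus\ZZ_8^4\oplus\ZZ_{32}^2$, which would make $L$ a
rational homology sphere. In \S\ref{sec:slice} we rule this out a second time,
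by a short argument that uses no spectral sequence and no choice of signs. The
remaining entries, the degeneration and the absence of odd torsion are all
confirmed here. The conclusion of \cite[Conjecture~1.3]{AP}, that $H^1$ and $H^2$
are $2$-primary, holds for $L$ only after passing to torsion subgroups. Both
versions of $E_2^{1,1}$ need $48$ generators, which suggests a sign error in the
$240\times240$ matrix used in \cite{AP}; we have not examined that code.

The proofs run as follows. In \S\ref{sec:lagrangian} we glue $L$ from fifteen
balls, by a rule that sees only the parities of lattice points. On a simplex of
side $1$ in place of $5$ the same rule gives $\RR\PP^3$. In \S\ref{sec:cover}
this yields the bottom row and, through the cup product, the degeneration. The
other two rows come from the matrix
\[
J=\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}.
\]
It is injective on $\ZZ^3$ with cokernel $\ZZ_2$, generated by any one of the
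three basis vectors.

\subsection*{Related work}
The cover $\U$ and the local cohomology groups are those of \cite[\S5]{AP}, and
we rederive the latter. The idea of reading the bottom row from a branched cover
with a smaller discriminant is in \cite[\S8.1]{AP}, where the homology of that
space is found by computer. Our identification of it with $\RR\PP^3$ is
modelled on the well-known homeomorphism between the real Fermat quintic and a
hyperplane; see \cite[\S1.1]{AT}. Gluing cells indexed by sign vectors is the
basic device of patchworking \cite{Viro} and of small covers \cite{DJ}.

The mod $2$ Betti numbers of real Calabi--Yau varieties are studied in
\cite{CBM,AP19,Matessi,MR,MR2}. We know of no other proof of
Theorem~\ref{thm:mod2} than that of \cite{AP}, and of no earlier correction of
the integral statement. The number $28$ already occurs in \cite{AP19}, as the
dimension of the kernel of squaring on $H^2(\breve X,\ZZ_2)$. We make no use of
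this.

\section{The real Lagrangian $L$ in the mirror quintic}\label{sec:lagrangian}

The letters $i,j,k,l,m$ always denote $1,\dots,5$ in some order, and
$\one=(1,1,1,1,1)$. For $n\in\{1,5\}$ put
\[
B=\Big\{x\in\RR^5:\ \sum_a x_a=n,\ \min_a x_a=0\Big\}.
\]
This $3$-sphere has vertices $P_i=ne_i$, edges $\tau_{ij}$, triangles
$\sigma_{ijk}$ and facets $F_m=\{x_m=0\}$. The \emph{lines} of $\sigma_{ijk}$ are
the segments on which one of $x_i,x_j,x_k$ equals an integer $c$ with $0<c<n$.
The lines cut the $2$-skeleton of $B$ into unit triangles. For a lattice point
$p$ of the $2$-skeleton, let $D_p$ be its closed star in the barycentric
subdivision of this triangulation. If $x\in D_p$, then $p$ is a vertex of the
smallest simplex containing $x$. The discriminant is the graph
$\Delta=\bigcup_{p\ne q}D_p\cap D_q$.

We recall the definition of $L$, for which $n=5$. The integral affine structure
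on $B\setminus\Delta$ has as charts the interiors of the facets and, near
$D_p\setminus\Delta$, the projection along $p-\one$; see \cite{CBM3} or
\cite[\S2]{Matessi}. Let $\Lambda$ be its local system of integral tangent
vectors. Over $B\setminus\Delta$ the space $L$ is the covering formed by the
non-zero elements of $\frac12\Lambda/\Lambda\cong\Lambda/2\Lambda$. Over a point
of $\Delta$, sheets come together exactly when they lie in one orbit of the local
monodromy. This description, from \cite[\S2]{CBM} and \cite[\S4]{AP}, is all that
we use about $\breve X$.

\begin{construction}
Let $M=\{x\in\ZZ^5:\sum x_a=0\}$. We regard $V=M/2M$ as the group of even
subsets of $\{1,\dots,5\}$ and write its non-zero elements as $ij$ and $ijkl$.
For a lattice point $p$ let $\bar p\in V$ be the reduction of $p-\one$ modulo
$2$. As $n$ is odd,
\begin{equation}\label{eq:parity}
\bar P_i=jklm,\qquad \bar p=\sum_a p_a\bar P_a .
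\end{equation}
For $0\neq v\in V$, the \emph{sheet} $v$ is a copy of the ball
$B_v=\bigcup_{m\notin v}F_m$, the star of the face of $B$ with vertex set $v$.
Its boundary consists of the points having a zero coordinate in $v$ and a zero
coordinate outside $v$. Let $L_n$ be the quotient of
$\coprod_{v\neq0}B_v\times\{v\}$ by
\begin{equation}\label{eq:glue}
(x,v)\sim(x,v+\bar p)\qquad\text{for }x\in\partial B_v\cap D_p ,
\end{equation}
and let $\pi\colon L_n\to B$ be the projection. The rule makes sense because
$\bar p$ contains every index $a$ with $x_a=0$, so that
$x\in\partial B_{v+\bar p}$. For the same reason $\{v: m\notin v\}$ maps
bijectively to $V/\langle\bar p\rangle$ whenever $p\in F_m$. Hence $\pi$ is a
seven-sheeted covering away from $\Delta$.
\end{construction}

\begin{lemma}
The spaces $L$ and $L_5$ are homeomorphic over $B$.
\end{lemma}

\begin{proof}
Inside $F_m$ we have $\Lambda/2\Lambda=\{v\in V:m\notin v\}$, and in the chart
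at $p$ we have $\Lambda/2\Lambda=V/\langle\bar p\rangle$. So $L$ is made of the
closed tetrahedra $F_m\times\{v\}$ with $m\notin v\neq0$, and $F_m\times\{v\}$ is
attached to $F_l\times\{v'\}$ over $F_l\cap F_m\cap D_p$ when $v'=v$ or
$v'=v+\bar p$. The first kind of attachment assembles the balls $B_v$. The second
is \eqref{eq:glue}.
\end{proof}

\begin{proposition}\label{pro:RP3}
The space $L_1$ is homeomorphic to $\RR\PP^3$.
\end{proposition}

\begin{proof}
Let $\Sigma=\{y\in\RR^5:\max y=1,\ \min y=-1\}$. Then
$\Sigma/\pm=\PP(\RR^5/\RR\one)\cong\RR\PP^3$. The star $B_v$ is the cone on
$\partial B_v$ with apex the barycentre $b_v$ of the face $v$. For
$x\in\partial B_v$ and $0\le t\le1$, send $(1-t)b_v+tx$ to the point $y$ with
\[
y_a=(-1)^{v_a}\Big(1-\frac{t\,x_a}{\max x}\Big).
\]
This is a homeomorphism from $B_v$ onto the part of $\Sigma$ in the closed
orthant with signs $(-1)^{v_a}$. Indeed, a point $y$ of that orthant lies in
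$\Sigma$ exactly when $\one-|y|$ lies in $[0,1]^5$ and has zeros both in $v$ and
outside $v$. These fifteen parts cover $\Sigma/\pm$.

Points $y,y'$ coming from sheets $v,v'$ agree up to sign exactly when $|y|=|y'|$
and $v+v'$ is constant outside $Z=\{a:y_a=0\}$. The even vectors that are
constant outside $Z$ are spanned by the $\bar P_a$ with $a\in Z$. Moreover,
$a\in Z$ means that $t=1$ and $x_a=\max x$, that is, $t=1$ and $x\in D_{P_a}$.
So the identifications are precisely those generated by \eqref{eq:glue}.
\end{proof}

\section{The \v{C}ech cover and the outer rows}\label{sec:cover}

\begin{construction}
Fix a small $\epsilon>0$. The cover $\U$ of \cite[Construction~5.1]{AP} is
realised by the following open subsets of $B$:
\begin{gather*}
U_{\tau_{ij}}=\{x_k+x_l+x_m<6\epsilon\},\qquad
U_{\sigma_{ijk}}=\{x_l,x_m<3\epsilon<x_i,x_j,x_k\},\\
U_{F_m}=\{x_i,x_j,x_k,x_l>2\epsilon\}.
\end{gather*}
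\end{construction}

Let $R$ be $\ZZ$ or $\ZZ_2$. Since $\pi$ is a finite map, the spectral sequence
for $\pi_\star R$ is
\[
E_1^{r,s}=\bigoplus_U H^s(\pi^{-1}U,R)\ \Longrightarrow\ H^{r+s}(L_n,R),
\]
where $U$ runs over the intersections of $r+1$ members of $\U$. Only the sets
$U_\tau$, $U_\sigma$ and $U_\tau\cap U_\sigma$ with $\tau\subset\sigma$ meet
$\Delta$. The other non-empty intersections are contractible, so they contribute
only to the row $s=0$.

The set $U_\tau$ deformation retracts onto $\tau$, and $U_\tau\cap U_\sigma$ onto
a segment $\tau'\subset\sigma$ parallel to $\tau$. The set $U_\sigma$ retracts
onto $U_\sigma\cap\sigma$, and then onto the following contractible complex $K$.
It has a vertex at the centre of each unit triangle of $\sigma$, an edge
$e^*=D_p\cap D_q$ for each unit segment $e=[p,q]$ of a line, and a hexagon $D_q$
for each interior lattice point $q$. Moving points of $\Delta$ along $\Delta$, we
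choose these deformations to keep every $F_m$ and every $D_p$ inside itself. They
then respect \eqref{eq:glue} and lift to $L_n$.

For a lattice point $p$ in the interior of $\tau_{ij}$, let $C_{p,k}$ be the
path that traverses $D_p\cap\tau_{ij}$ away from $P_i$ on the sheet $ik$, and
returns on the sheet $jk$. The definition is symmetric in $i$ and $j$.

\begin{lemma}\label{lem:edge}
Let $\tau=\tau_{ij}$ and $\sigma=\sigma_{ijk}$. The preimages of $U_\tau$ and
$U_\tau\cap U_\sigma$ are homotopy equivalent to graphs. The paths
$C_{p,k},C_{p,l},C_{p,m}$ are loops forming a basis of $H_1(\pi^{-1}U_\tau)$.
Inclusion identifies $H_1(\pi^{-1}(U_\tau\cap U_\sigma))$ with the span of the
$C_{p,l}$ and $C_{p,m}$.
\end{lemma}

\begin{proof}
Along $\tau$ the class $\bar p$ alternates between $jklm$ and $iklm$. In both
cases the seven sheets $ij,\ ik,jk,\ il,jl,\ im,jm$ represent the non-zero
elements of $V/\langle\bar p\rangle$. At each of the $n$ points of
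$\tau\cap\Delta$, the rule \eqref{eq:glue} joins $v$ to $v+ij$ for each of these
sheets except $ij$. The same happens over $\tau'$, except that $ik$ and $jk$ stay
apart, since $\tau'$ is interior to $B_{ik}$ and $B_{jk}$.
\end{proof}

\begin{lemma}\label{lem:face}
Let $\sigma=\sigma_{ijk}$. Then $H_s(\pi^{-1}U_\sigma)=0$ for $s\geq2$, and
\[
H_1(\pi^{-1}U_\sigma)=\bigoplus_\ell\ZZ\,c_{e(\ell)}\oplus\bigoplus_q\ZZ_2\,t_q ,
\]
with sums over the lines $\ell$ and the interior lattice points $q$ of $\sigma$.
Here $c_e$ is the difference of the two lifts of $e^*$ along which $\pi$ is
branched, and $e(\ell)$ is any one unit segment of $\ell$. If $e,e'$ are
consecutive on a line and meet at $q$, then $c_e-c_{e'}=t_q$.
\end{lemma}

\begin{proof}
The sheets $ij,ik,jk$ give three separate copies of $K$. The rest of
$\pi^{-1}K$ is the union of four copies, on the sheets
\begin{equation}\label{eq:sheets}
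ijkl,\qquad il=ijkl+jk,\qquad jl=ijkl+ik,\qquad kl=ijkl+ij .
\end{equation}
By \eqref{eq:glue}, all four meet over each vertex of $K$. Two of them meet along
$e^*$, where $e=[p,q]$, exactly when they differ by $\bar p+\bar q$, the
direction of $e$ modulo $2$.

Orient alike all the edges $e^*$ that cross one line, and collapse the copy of
$K$ on the sheet $ijkl$ to a point. What remains has one vertex, one loop $c_e$
for each $e$, and three $2$-cells over each hexagon $D_q$. For $a\in\{i,j,k\}$
let $u_{q,a}=\pm(c_e-c_{e'})$, where $e,e'$ are the segments at $q$ on the line
$x_a=q_a$, and the sign is given by an orientation of $\partial D_q$. The sheet
$il$ meets the collapsed sheet along the edges crossing lines $x_i=c$, so its
$2$-cell has boundary $u_{q,j}+u_{q,k}$; likewise for $jl$ and $kl$. The
$u_{q,a}$ and the $c_{e(\ell)}$ together form a basis of the $1$-chains. In this
basis the boundary map consists of one block $J$ for each $q$, and the lemma
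follows.
\end{proof}

\begin{proposition}\label{pro:outer}
Let $n=5$ and $R\in\{\ZZ,\ZZ_2\}$.
\begin{enumerate}
\item The only non-zero term with $s\geq2$ is $E_2^{0,2}\cong\ZZ_2^{60}$. It has
one summand for each lattice point in the interior of a triangle of $B$.
\item The bottom row $E_2^{*,0}$ is isomorphic to $H^*(\RR\PP^3,R)$ as a ring,
naturally in $R$.
\item The spectral sequence degenerates at $E_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each of the ten triangles has six interior lattice points, so (1) follows from
the two lemmas and the universal coefficient theorem.

For (2), let $U$ be an intersection of members of $\U$. Each $U\cap F_m$ is
convex. The components of $\pi^{-1}U$ are therefore the classes of pairs $(m,v)$,
with $U\cap F_m\neq\varnothing$ and $m\notin v\neq0$, under the gluing across the
triangles $\sigma$ that meet $U$. The equivalence generated across $U\cap\sigma$
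depends only on the span of those $\bar p$ for which $D_p$ meets $U\cap\sigma$.
These $p$ are the lattice points of a face of $\sigma$ (a vertex, an edge or
$\sigma$ itself), and it is the same face for $n=1$ and $n=5$. By
\eqref{eq:parity} the span is the same too. Hence the \v{C}ech complex
$E_1^{*,0}$, with its cup product, does not depend on $n$. For $n=1$ the two
lemmas show that all other rows vanish, so this complex computes the ring
$H^*(L_1,R)$. Now apply Proposition~\ref{pro:RP3}.

For (3), the row $s=1$ is confined to $r\in\{0,1\}$, so any non-zero differential
from $E_2$ onwards must land in the bottom row. It suffices to show that the edge
map $H^*(\RR\PP^3,R)\to H^*(L,R)$ is injective. This is the natural map from
\v{C}ech to sheaf cohomology, hence a ring homomorphism. It is onto in degree
$3$, because $E_2^{3,0}$ is the only term of that total degree. The closed
manifold $L$ is connected by (2), and oriented as a branched cover of $S^3$. So
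$H^3(L,R)=R$, and the map is bijective in degree $3$. For $R=\ZZ_2$ this proves
injectivity, since every non-zero ideal of $\ZZ_2[\alpha]/(\alpha^4)$ contains
$\alpha^3$. For $R=\ZZ$ the class of order two in degree $2$ survives as well,
since it reduces to $\alpha^2$.
\end{proof}

\section{The integral cohomology of $L$}\label{sec:integral}

From now on $n=5$. It remains to find the kernel and cokernel of
\[
\delta\colon E_1^{0,1}\to E_1^{1,1},\qquad
(\delta\eta)_{\tau\sigma}=\eta_\sigma-\eta_\tau .
\]
An edge has four interior lattice points and a triangle has twelve lines. So over
$\ZZ$ the source is free of rank $10\cdot12+10\cdot12=240$, and the target is
free of rank $30\cdot8=240$.

The $40$ lattice points inside edges fall into two \emph{families}, one for each
$c\in\{1,3\}$. A family consists of the $20$ points $p_{ij}=ce_i+(5-c)e_j$; the
first index marks the odd coordinate. In $\sigma_{ijk}$ the line $x_i=c$ joins
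$p_{ij}$ to $p_{ik}$, and the line $x_j=5-c$ joins $p_{ij}$ to $p_{kj}$. Every
line is of one of these two kinds.

\begin{lemma}\label{lem:presentation}
Over $\ZZ$ we have $\coker\delta\cong A\oplus A$, where $A$ is the abelian group
with $60$ generators $g_{ijk}$ and relations
\begin{equation}\label{eq:relations}
g_{ijl}-g_{ijm}=g_{ikl}-g_{ikm},\qquad g_{ijl}+g_{ijm}=g_{kjl}+g_{kjm}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell$ be the line $x_i=d$ of $\sigma=\sigma_{ijk}$. Near $\ell$ the sheets
\eqref{eq:sheets} are glued only by $v\mapsto v+jk$, so those containing $i$ stay
apart from the others. We may thus define
$\xi_\ell\in H^1(\pi^{-1}U_\sigma,\ZZ)$ by counting the crossings of $\ell$ that
a loop makes on the sheets $il$ and $ijkl$, with sign $+$ when it moves away from
$P_i$. Then $\xi_\ell(c_e)=\pm1$ if $e\subset\ell$, and $\xi_\ell(c_e)=0$
otherwise. By Lemma~\ref{lem:face} the $\xi_\ell$ form a basis.

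The loops $C_{p,l},C_{p,m}$ cross $\ell$ only if $p$ is an end of $\ell$, and
then
\begin{equation}\label{eq:values}
\xi_\ell(C_{p,l})=1,\qquad \xi_\ell(C_{p,m})=(-1)^{d-1}.
\end{equation}
The first value is immediate. For the second, say $p\in\tau_{ij}$. In terms of
the sheets \eqref{eq:sheets}, the loop $C_{p,m}$ moves away from $P_i$ on
$im+\bar p$ and returns on $jm+\bar p$. Exactly one of these contains $i$: the
former if $d$ is odd, and the latter if $d$ is even.

For $p\in\tau_{ij}$, let $[p;k,l]\in E_1^{1,1}$ be the basis element dual to the
loop $C_{p,l}$ over $U_{\tau_{ij}}\cap U_{\sigma_{ijk}}$. By
Lemma~\ref{lem:edge}, the sets $U_\tau$ impose on $\coker\delta$ exactly the
relations $[p;k,l]+[p;m,l]=0$. Modulo these, each family contributes $60$ free
generators
\[
g_{ijl}=\sgn(i,j,k,l,m)\,[p_{ij};k,l],
\]
the right-hand side being unchanged when $k$ and $m$ are swapped. By
\eqref{eq:values}, the lines $x_i=c$ and $x_j=5-c$ of $\sigma_{ijk}$ impose
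\begin{align*}
[p_{ij};k,l]+[p_{ij};k,m]+[p_{ik};j,l]+[p_{ik};j,m]&=0,\\
[p_{ij};k,l]-[p_{ij};k,m]+[p_{kj};i,l]-[p_{kj};i,m]&=0.
\end{align*}
Multiplied by $\sgn(i,j,k,l,m)$, these become
$g_{ijl}-g_{ijm}-g_{ikl}+g_{ikm}=0$ and $g_{ijl}+g_{ijm}-g_{kjl}-g_{kjm}=0$.
\end{proof}

\begin{lemma}\label{lem:A}
Let $A'\subset A$ be generated by the elements $h_{ijk}=g_{ijl}+g_{ijm}$. Then
\[
A/A'\cong\ZZ_2^{20},\qquad A'\cong\ZZ^{14},\qquad
A\cong\ZZ^{14}\oplus\ZZ_2^{10}.
\]
\end{lemma}

\begin{proof}
For each ordered pair $(i,j)$, the three $h$'s are obtained from the three $g$'s
by the matrix $J$. So in the free abelian group on the $g$'s, the $h$'s are a
basis of a subgroup with quotient $\ZZ_2^{20}$. The relations
\eqref{eq:relations} lie in this subgroup, where they read
\begin{equation}\label{eq:h}
h_{ijl}-h_{ikl}=h_{ijm}-h_{ikm},\qquad h_{ijk}=h_{kji}.
\end{equation}
Hence $A/A'\cong\ZZ_2^{20}$, and \eqref{eq:h} is a presentation of $A'$.

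We solve \eqref{eq:h} in an arbitrary abelian group. The difference
$h_{ijl}-h_{ikl}$ is independent of $l$ and symmetric in $i$ and $l$. It is
therefore a function $d_{jk}$ of $j$ and $k$ alone, and clearly
$d_{kj}=-d_{jk}$ and $d_{jk}+d_{km}=d_{jm}$. Thus $d_{jk}=a_j-a_k$ for unique
elements $a_j$ with $a_1=0$, and
\[
h_{ijk}=a_j+b_{ik},\qquad b_{ik}=b_{ki}.
\]
Conversely, all such expressions solve \eqref{eq:h}. There are $4+10$ free
parameters, so $A'\cong\ZZ^{14}$.

It follows that $A$ has rank $14$ and that its torsion embeds in $\ZZ_2^{20}$.
It remains to show that $\dim\Hom(A,\ZZ_2)=24$. A solution of \eqref{eq:h} in
$\ZZ_2$ extends to $A$ exactly when each of its triples is in the image of $J$
modulo $2$, and then it extends in $2^{20}$ ways. The condition is
$h_{ijk}+h_{ijl}+h_{ijm}=0$, that is,
\[
a_j=b_{ik}+b_{il}+b_{im}.
\]
For fixed $i$ this is a $4\times4$ system whose matrix is its own inverse modulo
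$2$. Its solution $b_{ik}=a_j+a_l+a_m$ is symmetric in $i$ and $k$. So
$a_2,\dots,a_5$ are free and determine $b$, and the dimension is $20+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
The last two lemmas give $E_2^{1,1}\cong\ZZ^{28}\oplus\ZZ_2^{20}$. Since $\delta$
is a map between free groups of equal rank, its kernel $E_2^{0,1}$ is
$\ZZ^{28}$. Proposition~\ref{pro:outer} supplies the rest.
\end{proof}

\section{The mod two cohomology of $L$ and lattice points}\label{sec:mod2}

\begin{lemma}\label{lem:independent}
Let $\sigma=\sigma_{ijk}$. For each of the twelve lattice points $p$ inside edges
of $\sigma$, the loops $C_{p,l}$ and $C_{p,m}$ have the same class
$z_p\in H_1(\pi^{-1}U_\sigma,\ZZ_2)$. The $z_p$ are linearly independent.
\end{lemma}

\begin{proof}
Two lines end at $p$, in unit segments $e$ and $e'$. Either loop retracts to a
loop over $e^*\cup e'^*$ on two of the sheets \eqref{eq:sheets}. These differ by
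the direction of the edge through $p$, which is not that of $e$ or $e'$. So the
loop uses both branched lifts of $e^*$ and of $e'^*$, and its class is
$z_p=c_e+c_{e'}$.

Suppose that $\sum w_pz_p=0$. Applying $\xi_\ell$ shows that $w$ has the same
value $w_\ell$ at the two ends of each line $\ell$. The lines connect the six
points of each family in $\sigma$, so $w_\ell$ has one value $w'$ on the lines at
levels $1$ and $4$, and one value $w''$ on those at levels $2$ and $3$. By
Lemma~\ref{lem:face}, the classes $c_e$ of the first and last segments of $\ell$
add up to $\sum_{q\in\ell}t_q$. Hence
\[
0=\sum_pw_pz_p=\sum_q\Big(\sum_{\ell\ni q}w_\ell\Big)t_q .
\]
The coefficient at $q=(1,2,2)$ is $w'$, and at $q=(3,1,1)$ it is $w''$. So $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod2}]
By Lemma~\ref{lem:independent}, the image of $H^1(\pi^{-1}U_\sigma,\ZZ_2)$ under
$\delta$ is spanned by the twelve elements of the form
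$[p;k,l]+[p;k,m]$, one for each $p$. Modulo the relations from the sets $U_\tau$,
these are the elements $h_{ijk}$. Therefore
\begin{equation}\label{eq:reduction}
E_2^{1,1}=A/A'\oplus A/A'\cong\ZZ_2^{40},
\end{equation}
with one generator for each lattice point inside an edge of $B$. By
Lemmas~\ref{lem:edge} and~\ref{lem:face}, the source of $\delta$ now has
dimension $10\cdot12+10\cdot18=300$ and the target has dimension $240$. So
$\dim E_2^{0,1}=300-240+40=100$. Proposition~\ref{pro:outer} supplies the rest.
\end{proof}

In particular $h^1(L,\ZZ_2)=h^2(L,\ZZ_2)=60+40+1$, which is the Hodge number
$h^{2,1}(X)$.

\begin{corollary}\label{cor:groups}
The groups $H^s(L,\ZZ)$ for $s=0,1,2,3$ are
$\ZZ$, $\ZZ^{28}$, $\ZZ^{28}\oplus\ZZ_2^{73}$ and $\ZZ$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:integral} gives everything except the torsion of
$H=H^2(L,\ZZ)$. Reduction modulo $2$ is a filtered map $H\to H^2(L,\ZZ_2)$ with
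kernel $2H$. It is injective on the graded pieces $E_2^{0,2}$ and $E_2^{2,0}$,
since these are themselves integral cohomology groups killed by $2$. On
$E_2^{1,1}$ its kernel is $A'\oplus A'$, by \eqref{eq:reduction}. Hence $2H$
embeds in the free group $A'\oplus A'$, and the torsion of $H$ is killed by $2$.
Finally, $H$ has rank $28$, and $H/2H\cong H^2(L,\ZZ_2)\cong\ZZ_2^{101}$ because
$H^3(L,\ZZ)$ is free.
\end{proof}

\section{Splitting $L$ along a surface}\label{sec:slice}

Since Theorem~\ref{thm:integral} contradicts \cite[Theorem~1.2]{AP}, we check
the point of disagreement directly.

\begin{proposition}
The group $H_1(L,\ZZ)$ is infinite.
\end{proposition}

\begin{proof}
The $2$-sphere $S=\{x_1=3\}$ cuts $B$ into two balls $B^+$ and $B^-$. It meets
$D_p$ only if $p_1=3$, and then $1\notin\bar p$. So over $S$ the rule
\eqref{eq:glue} never joins a sheet containing the index $1$ to a sheet not
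containing it. Both kinds occur, and thus $\pi^{-1}S$ is disconnected.

Each of $B^\pm$ contains a vertex $P_i$ together with the first unit segments of
the four edges at $P_i$. The fibre over $P_i$ consists of four points of the form
$ij$ and three of the form $jk\sim lm$. Over the midpoint of the first segment of
$\tau_{ij}$, the sheet $jk$ meets the sheet $ik$. Varying the indices, we see that
each of the three points is joined to each of the four. Every point of
$\pi^{-1}B^\pm$ can be joined to this fibre by lifting a path, so both
$\pi^{-1}B^\pm$ are connected. The Mayer--Vietoris sequence now gives a
surjection from $H_1(L,\ZZ)$ onto the non-zero free group
$\widetilde H_0(\pi^{-1}S,\ZZ)$.
\end{proof}

\begin{remark}
The disconnectedness is also visible in the monodromy table \cite[(4.1)]{AP}. In
the notation used there, the monodromy of $S\setminus\Delta$ is generated by the
six products $T_{ij,i}T_{ij,j}$, namely
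\[
(17)(26),\quad(46)(57),\quad(15)(24),\quad(24)(37),\quad(13)(46),\quad(26)(35).
\]
All six preserve $\{2,4,6\}$, whereas the twelve permutations $T_{ij,k}$ generate
a transitive group.
\end{remark}

\end{document}
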